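\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\ii}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\omb}{\overline{\Omega}}
\newcommand{\mus}{\mu_{\star}}
\newcommand{\pmu}{\mbox{\rm $(1)_{\mu}$}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Gel'fand problem on symmetric convex domains]{On the global branch of the Gel'fand problem on symmetric convex domains of either kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

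\begin{abstract}
We determine the unbounded branch of solutions of $-\Delta v=\mu e^v$ through the origin on every smooth convex planar domain which is invariant under a nontrivial rotation. The domain need not be of first kind. The branch is an analytic curve with exactly one bending point, and its positive part is parametrized by the $L^\ii$-norm. On any convex domain with two axes of symmetry, such as an ellipse or a rectangle, there are exactly two solutions for each positive $\mu$ below the extremal value. We also show that the energy, which parametrizes the branch on domains of first kind, is not monotone on thin ellipses. The proof rests on a spectral estimate valid for arbitrarily large mass, and on a reflection symmetry of the Liouville equation which appears when the $P$-function and the direction of the gradient are used as coordinates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

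Let $\om\subset\R^2$ be a bounded domain, smooth unless otherwise stated, and let $\mu\in\R$. We study the solution set of the Gel'fand problem
$$
\left\{\begin{array}{ll}-\Delta v=\mu e^{v}&\mbox{in }\om\\ v=0&\mbox{on }\pa\om\end{array}\right.\qquad\qquad\qquad\pmu
$$
and in particular its connected component $\Gamma_\ii(\om)\subset\R\times C^{2,\al}_0(\omb)$ through $(0,0)$. Let $\mus(\om)\in(0,+\ii)$ be the supremum of those $\mu$ for which $\pmu$ is solvable. On a disk, $\Gamma_\ii$ is a curve along which $\mu$ increases up to $\mus$ and then decreases to $0$, while ${\rm sgn}(v)\|v\|_\ii$ increases throughout. Bartolucci and Jevnikar \cite{BJ} asked which domains share this diagram.

To a solution with $\mu\neq0$ we associate the mass, the mean field energy and the linearized operator,
$$
\lm=\mu\ino e^v,\qquad \mathbb E=\frac1{2\lm^2}\ino|\nabla v|^2,\qquad L=-\Delta-\mu e^v,
$$
and we denote by $\nu_1<\nu_2\leq\dots$ the Dirichlet eigenvalues of $L$. A domain is of \emph{first kind} if it carries no solution with $\lm=8\pi$, and of \emph{second kind} otherwise (\cite{CLMP,CCL,BLin}). What is known about the number of bending points comes from the following estimate, which was extended to $\lm=8\pi$ and to multiply connected domains in \cite{CCL,BLin}.

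\medskip
\noindent{\bf Theorem A} (\cite{Suz}). {\it If $\om$ is simply connected and $0<\lm<8\pi$, then $\nu_2>0$.}
\medskip

On a domain of first kind the mass stays below $8\pi$ along $\Gamma_\ii(\om)$, and the branch bends only once (\cite{Suz,BLin}). The main theorem of \cite{BJ} states that in this case $\mathbb E$ is a global analytic parameter, as a function of which $\mu$ first increases and then decreases. The monotonicity of $\|v\|_\ii$ was left open there, and so was the case of domains of second kind, which include all sufficiently elongated convex domains (\cite{BdM}). The approach has since been adapted to singular weights \cite{BJW} and to power nonlinearities \cite{BJWW}.

Much less is known once the mass exceeds $8\pi$. For a generic domain the branch is a simple analytic curve (\cite{BHJY}), and its blow up end has been analyzed in \cite{BJLY}. If $\om$ is symmetric and convex in two orthogonal directions, then the positive solutions form one curve parametrized by $\|v\|_\ii$ (\cite{HK}, see also \cite{DGP}). None of these results bounds the number of bending points. As far as we know, this number was unknown even for ellipses and rectangles of second kind.

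We remove the restriction to domains of first kind for all convex domains with a rotational symmetry, and in particular for all centrally symmetric ones. No axis of symmetry is required.

\begin{theorem}\label{thm1}
Let $\om$ be a smooth bounded convex domain, invariant under the rotation $R$ of angle $2\pi/N$ about the origin, for some integer $N\geq2$. For any $t\in\R$ there is exactly one pair $(\mu(t),v_t)\in\Gamma_\ii(\om)$ such that $v_t(0)=t$. The map $t\mapsto(\mu(t),v_t)$ is real analytic, and no other solutions accumulate on $\Gamma_\ii(\om)$. Moreover:
\begin{itemize}
\item[$(i)$] $\mu(t)\to-\ii$ as $t\to-\ii$, $\mu(0)=0$, and $\mu(t)\to0^+$ as $t\to+\ii$.
\item[$(ii)$] There is $t_*>0$ such that $\mu'(t)>0$ for $t<t_*$ and $\mu'(t)<0$ for $t>t_*$. We have $\mu(t_*)=\mus(\om)$ and $\mu''(t_*)<0$.
\item[$(iii)$] The functions $v_t$ with $t>0$ are precisely the positive $R$-invariant solutions with only one critical point. In particular $\|v_t\|_\ii=t$ for $t\geq0$.
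\item[$(iv)$] $\nu_2>0$ for every $t$, and $\nu_1$ has the sign of $t_*-t$.
\end{itemize}
\end{theorem}

Thus for these domains the diagram is that of the disk, in the classical variables $(\mu,\|v\|_\ii)$. If there are two axes of symmetry, we can count all the solutions and dispense with smoothness.

\begin{theorem}\label{thm2}
Let $\om$ be a bounded convex domain, not necessarily smooth, with at least two axes of symmetry. Then $\pmu$ has exactly two solutions in $C^2(\om)\cap C(\omb)$ if $0<\mu<\mus(\om)$, and exactly one if $\mu=\mus(\om)$. The solutions with $\mu>0$ form a single analytic curve parametrized by $\|v\|_\ii$.
\end{theorem}

The change of parameter with respect to \cite{BJ} is forced, since the parametrization by the energy fails on some of the simplest domains of second kind.

\begin{theorem}\label{thm3}
Let $\om_\ell=\{x_1^2/\ell^2+x_2^2<1\}$. If $\ell$ is large enough, then there is an open interval of values $E$ for which $\Gamma_\ii(\om_\ell)$ contains at least three positive solutions of energy $E$.
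\end{theorem}

\begin{remark}
Conjecture 2 in {\rm\cite{Bons}} {\rm(}in the numbering of the arXiv version{\rm)} predicts, among other things, that on a convex domain of second kind the branch issuing from $\lm=0$ is globally parametrized by the energy. Theorem \ref{thm3} shows that this conjecture is false. For related phenomena on non-convex dumbbell domains see {\rm\cite{BCN}}.
\end{remark}

All three theorems depend on a substitute for Theorem A in which the mass plays no role.

\begin{definition}\label{bal}
Let $\om$ be convex, let $v$ solve $\pmu$ with $\mu>0$, and let $K\subset\pa\om$ be the set of maximum points of the restriction of $|\nabla v|$ to $\pa\om$. We say that $v$ is \emph{balanced} if each connected component of $\pa\om\setminus K$ has total curvature at most $\pi$.
\end{definition}

An $R$-invariant solution is balanced, since in that case the total curvature of each component is at most $2\pi/N$.

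\begin{theorem}\label{thm4}
Let $\om$ be a smooth bounded convex domain and let $v$ be a balanced solution of $\pmu$, $\mu>0$, with only one critical point. Then $\nu_2>0$.
\end{theorem}

The idea is to use as coordinates the classical $P$-function $P=\frac12|\nabla v|^2+\mu e^v$ (\cite{PP,Sperb}) and the angle $\theta$ of $-\nabla v$. As in \cite{SZ}, we write test functions in the form $w=|\nabla v|g$. The quadratic form of $L$ then reads, at least formally,
$$
\iint\left(|\nabla v|^4g_P^2+g_\theta^2-g^2\right)dP\,d\theta.
$$
We cut $\om$ at the level $b=\max_{\pa\om}P$. For a balanced solution, the level lines of $P$ below $b$ are arcs along which $\theta$ varies by at most $\pi$. By the Wirtinger inequality this region gives a nonnegative contribution.

The delicate region is $\{P>b\}$, where we prove that $e^{-v/2}$ is strictly convex. In the variables $(\log P,\theta)$ the Liouville equation turns out to be invariant under reflections in $\log P$, and the convexity follows by moving planes in that variable. It allows us to match any solution of $Lw=0$, to first order at each point, with a combination of the solutions generated by translations and dilations. We deduce that $\{P>b\}$ carries at most one negative direction.

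This last step is a linearized form of a device of G\'alvez and Mira \cite{GM,Mira}. That device, together with the power concavity of ground states \cite{Lin}, is also the basis of the recent proofs \cite{BCDT,CLPZZ} of uniqueness for the Lane--Emden equation on planar convex domains. Those proofs do not carry over to $\pmu$, for two reasons. Here the dilations do not preserve the boundary condition. Moreover $e^{-v/2}$ is in general not convex in the whole of $\om$, since otherwise, letting $\mu\to0$, the torsion function of every convex domain would be concave.

We expect the diagram of Theorem \ref{thm1} to hold on every convex domain, but we do not prove this. Without symmetry a solution need not be balanced, and we cannot control the region $\{P<b\}$. For the same reason, and because we assume convexity, our results do not cover all the domains of first kind treated in \cite{BJ}.

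\medskip

Section \ref{sec:P} describes the level sets of $P$. In section \ref{sec:spec} we prove Theorem \ref{thm4}, assuming the convexity Lemma \ref{key}. Theorems \ref{thm1} and \ref{thm2} are proved in sections \ref{sec:thm1} and \ref{sec:thm2}, and Lemma \ref{key} in section \ref{sec:key}. The Appendix contains the example of Theorem \ref{thm3}.

\section{The $P$-function and the direction of the gradient}\label{sec:P}

In this section and in the next one $\om$ is smooth, bounded and convex, with outer normal $n$ and curvature $\kappa\geq0$, and $v$ solves $\pmu$ with $\mu>0$. Then $v$ is smooth in $\omb$, positive and real analytic in $\om$, and $\nabla v\neq0$ on $\pa\om$. We often use the following elementary fact. If $w\not\equiv0$ is an analytic solution of a homogeneous linear equation with principal part $\Delta$, then the lowest order term of its Taylor expansion at any point is a harmonic polynomial.

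Set
$$
F=\mu e^v,\qquad W=|\nabla v|^2,\qquad P=\tfrac12W+F,
$$
and, where $\nabla v\neq0$, define $\theta\in\mathbb S^1=\R/2\pi\mathbb Z$ by $-\nabla v=|\nabla v|(\cos\theta,\sin\theta)$. On $\pa\om$ this is the angle of $n$. Since $F=-\Delta v$, we have
\begin{equation}\label{gradP}
\pa_1P=\pa_{12}v\,\pa_2v-\pa_{22}v\,\pa_1v,\qquad \pa_2P=\pa_{12}v\,\pa_1v-\pa_{11}v\,\pa_2v.
\end{equation}
On the other hand $W\nabla\theta=\pa_1v\,\nabla\pa_2v-\pa_2v\,\nabla\pa_1v$, and so
\begin{equation}\label{conj}
W\nabla\theta=(\pa_2P,-\pa_1P).
\end{equation}
Thus $\nabla\theta\perp\nabla P$ and $|\nabla\theta|=|\nabla P|/W$. In particular $\theta$ is strictly monotone along each regular level line of $P$. It also follows from \eqref{conj} that
\begin{equation}\label{eqP}
\dive\left(W^{-1}\nabla P\right)=0\ \mbox{ in }\{\nabla v\neq0\},\qquad \pa_nP=-\kappa W\leq0\ \mbox{ on }\pa\om.
\end{equation}
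Since $\kappa\not\equiv0$, the analytic function $P$ is not constant. Hence its level sets and its critical set have measure zero.

\begin{lemma}\label{lem1}
$(i)$ Every local maximum point of $P$ in $\omb$, and every local minimum point of $P$ in $\om$, is a critical point of $v$.\\
$(ii)$ Every absolute maximum point of $v$ is an absolute maximum point of $P$ and a nondegenerate critical point of $v$.
\end{lemma}

\begin{proof}
Claim $(i)$ follows from \eqref{eqP}, the strong maximum principle and the Hopf lemma. It implies that $P\leq\mu e^{\max v}$, which is the first part of $(ii)$.

Suppose that an absolute maximum point of $v$ is degenerate. We choose coordinates so that this point is $0$ and $\pa_{11}v(0)=\pa_{12}v(0)=0$. Then, in polar coordinates $(r,\varphi)$,
$$
\pa_2v=-F(0)x_2+O(r^2),\qquad \pa_1v=r^jh(\varphi)+O(r^{j+1}).
$$
Here $j\geq2$ and $h$ is a nontrivial combination of $\cos j\varphi$ and $\sin j\varphi$, because $L\pa_1v=0$ and $\pa_1v\not\equiv0$. By \eqref{gradP},
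$$
x\cdot\nabla P=F(0)\,r^{j+1}\left(h\cos\varphi-h'\sin\varphi\right)+O(r^{j+2}).
$$
Since $j\geq2$, the function in parentheses has zero mean and does not vanish identically. Hence $P$ increases along some ray issuing from $0$, which is impossible.
\end{proof}

From now on we assume that $v$ has \emph{only one critical point} $x_0$, and we put
$$
a=P(x_0),\qquad b=\max_{\pa\om}P,\qquad \omega_c=\{x\in\omb\,:\,P(x)>c\}.
$$
By Lemma \ref{lem1}, $P<a$ in $\omb\setminus\{x_0\}$, so that $b<a$. Each component of $\omega_c$ contains a local maximum point of $P$, and therefore
\begin{equation}\label{conn}
\omega_c\mbox{ is connected for every }c<a.
\end{equation}

\begin{lemma}\label{lem2}
For $c\in(b,a)$ the set $\{P=c\}$ is a smooth Jordan curve around $x_0$, and $(P,\theta)$ is a diffeomorphism of $\omega_b\setminus\{x_0\}$ onto $(b,a)\times\mathbb S^1$.
\end{lemma}

\begin{proof}
Let $c\in(b,a)$ be a regular value. Since $P$ has no interior local minimum, each component of $\{P<c\}$ meets $\pa\om$. As $\pa\om\subset\{P<c\}$, this set is connected. Together with \eqref{conn}, this shows that $\{P=c\}$ is a single Jordan curve, which surrounds $x_0$. Along it $\theta$ is strictly monotone and has degree one, as it has on $\pa\om$. So $\theta$ maps this curve bijectively onto $\mathbb S^1$.

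By \eqref{eqP}, any critical point of $P$ in $\om\setminus\{x_0\}$ is isolated and has negative index. If $c_1<c_2$ are regular values in $(b,a)$, then $\nabla P$ has degree one on both boundary curves of the annulus $\{c_1<P<c_2\}$, so this annulus contains no critical point. By Sard's theorem we conclude that every $c\in(b,a)$ is regular. Finally, $(P,\theta)$ is a local diffeomorphism by \eqref{conj}.
\end{proof}

The set $K$ of Definition \ref{bal} is $\pa\om\cap\{P=b\}$.

\begin{lemma}\label{lem3}
Assume in addition that $v$ is balanced.\\
$(i)$ For almost every $c<b$, the set $\{P=c\}$ is a finite union of regular arcs with endpoints on $\pa\om$, along each of which $\theta$ varies by at most $\pi$.\\
$(ii)$ If $B\subset\om$ is a disk on which $P<b$, then $\pa_ev\leq0$ in $B$ for some unit vector $e$.
\end{lemma}

\begin{proof}
$(i)$ Let $c<b$ be a regular value of both $P$ and $P|_{\pa\om}$. The connected set $\omega_c$ contains $x_0$ and $K$. A closed component of $\{P=c\}$ would surround a local extremum point of $P$, that is $x_0$, and would separate it from $K$. Hence each component $\gamma$ is an arc, which cuts $\omb$ into two closed Jordan domains. One of them is disjoint from $\omega_c$. It does not contain $x_0$, and it is bounded by $\gamma$ and by an arc $\gamma'\subset\pa\om\setminus K$. On this domain $\theta$ has a continuous real valued determination, which is monotone along both $\gamma$ and $\gamma'$. So $\theta$ spans the same interval on the two arcs. The length of this interval is the total curvature of $\gamma'$, which is at most $\pi$.

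$(ii)$ Let $O$ be the component of $\{x\in\omb:P<b\}$ containing $B$. It meets at most one component $\Lambda$ of $\pa\om\setminus K$. Otherwise an arc in $O$, on which $P\leq c$ for some $c<b$, would separate two points of $K$, against \eqref{conn}. The arcs $\gamma\subset O$ considered in $(i)$ fill a dense subset of $O$, and for each of them $\gamma'\subset\Lambda$. Therefore $\theta(O)$ lies in the closure of $\theta(\Lambda)$, and hence in a closed half circle.
\end{proof}

\section{The spectral estimate}\label{sec:spec}

We keep the assumption that $x_0$ is the only critical point of $v$. The exponential form of the nonlinearity enters through the following lemma, whose proof is deferred to section \ref{sec:key}.

\begin{lemma}\label{key}
The Hessian of $U=e^{-v/2}$ is positive definite in $\omega_b$.
\end{lemma}

For $c\in(b,a)$ let $n$ denote also the outer normal of $\omega_c$, and define
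$$
Q_c(w)=\int_{\omega_c}\left(|\nabla w|^2-Fw^2\right)-\int_{\pa\omega_c}w^2\,\pa_n\log|\nabla v|,\qquad w\in H^1(\omega_c).
$$
This is the quadratic form of $L$ with the Robin condition
\begin{equation}\label{robin}
\pa_n\left(w/|\nabla v|\right)=0\quad\mbox{on }\pa\omega_c.
\end{equation}

\begin{proposition}\label{prop}
For every $c\in(b,a)$, the kernel of $Q_c$ is spanned by $\pa_1v$ and $\pa_2v$, and $Q_c$ has at most one negative eigenvalue, counted with multiplicity.
\end{proposition}

\begin{proof}
{\it Step 1: a moving frame.} The three components of
$$
\Psi=U^{-1}\left(\pa_1U,\ \pa_2U,\ U-x\cdot\nabla U\right)=\left(-\tfrac12\pa_1v,\ -\tfrac12\pa_2v,\ 1+\tfrac12x\cdot\nabla v\right)
$$
solve $Lw=0$. By Lemma \ref{key}, the vector field $Y=(D^2U)^{-1}\nabla U$ is well defined in $\omega_b$. It vanishes only at $x_0$, and $Y=x-x_0+O(|x-x_0|^2)$.

Let $B=(B',B_3)\in\R^2\times\R$ satisfy $B\cdot\Psi(x)=0$ at some $x\in\omega_b$. At that point
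$$
B_3=-U^{-1}(B'-B_3x)\cdot\nabla U,\qquad \left(B\cdot\pa_i\Psi\right)_{i=1,2}=U^{-1}D^2U\,(B'-B_3x),
$$
whence
\begin{equation}\label{B3}
B_3=-\sum_iY_i\,B\cdot\pa_i\Psi.
\end{equation}
If also $B\cdot\pa_1\Psi=B\cdot\pa_2\Psi=0$, these formulas give $B=0$. So $\Psi,\pa_1\Psi,\pa_2\Psi$ form a basis of $\R^3$ at each point of $\omega_b$.

\smallskip
{\it Step 2: the kernel.} Since $\pa_n\theta=0$ on $\pa\omega_c$, the functions $\pa_1v$ and $\pa_2v$ satisfy \eqref{robin} and belong to the kernel. Conversely, let $w$ solve $Lw=0$ in $\omega_c$ together with \eqref{robin}. Define $A:\overline{\omega_c}\to\R^3$ by
\begin{equation}\label{defA}
w=A\cdot\Psi,\qquad \pa_iw=A\cdot\pa_i\Psi,\quad i=1,2.
\end{equation}
The map $A$ is continuous in $\overline{\omega_c}$ and analytic in $\omega_c$. At a boundary point, the left hand side of \eqref{robin} is a nonzero linear function of $(w,\nabla w)$. It vanishes for $\Psi_1$ and $\Psi_2$, and hence, by Step 1, not for $\Psi_3$. Therefore $A_3=0$ on $\pa\omega_c$, and $A_3$ has a local extremum at some point $\bar x\in\omega_c$.

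Differentiating \eqref{defA}, we find
\begin{equation}\label{dA}
\pa_jA\cdot\Psi=0,\qquad \pa_jA\cdot\pa_i\Psi=M_{ij}:=\pa_{ij}w-A\cdot\pa_{ij}\Psi.
\end{equation}
In particular $|\nabla A|\leq C|M|$. Since $w$ and $\Psi$ solve the same equation, \eqref{defA} gives $\Delta w=A\cdot\Delta\Psi$ and $\pa_i\Delta w=A\cdot\pa_i\Delta\Psi$. Thus the symmetric matrix $M$ is traceless, and
$$
\sum_j\pa_jM_{ij}=-\sum_j\pa_jA\cdot\pa_{ij}\Psi.
$$
Let $\Theta=M_{11}-iM_{12}$, and let $z$ be the complex coordinate centered at $\bar x$. The last identity shows that $|\pa_{\bar z}\Theta|\leq C|\Theta|$. Moreover \eqref{B3}, applied to $B=\pa_jA$, gives $\nabla A_3=-MY$, that is,
$$
2\pa_zA_3=-\Theta\,(Y_1+iY_2).
$$

Suppose that $\Theta\not\equiv0$. By the differential inequality, the lowest order Taylor term of $\Theta$ at $\bar x$ is a nonzero multiple of $z^k$ for some $k\geq0$. That of $Y_1+iY_2$ is a nonzero constant if $\bar x\neq x_0$, and is $z$ if $\bar x=x_0$. In both cases
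$$
A_3=A_3(\bar x)+{\rm Re}(dz^j)+O(|z|^{j+1})
$$
with $d\neq0$ and $j\geq1$, which is impossible at an extremum. Hence $M\equiv0$. By \eqref{dA} the map $A$ is constant, with $A_3=0$, and $w$ is a combination of $\pa_1v$ and $\pa_2v$.

\smallskip
{\it Step 3: the index.} By Lemma \ref{lem2} the eigenvalues of $Q_c$ are continuous in $c\in(b,a)$. As the dimension of the kernel is constant, so is the number of negative eigenvalues. It is therefore enough to consider $c$ close to $a$.

Let $H=-D^2v(x_0)$, which is positive definite by Lemma \ref{lem1}. By \eqref{gradP},
$$
P=a-\tfrac12\det H\,|x-x_0|^2+O(|x-x_0|^3).
$$
Put $r^2=2(a-c)/\det H$ and let $c\to a$. Then $r^{-1}(\omega_c-x_0)$ converges smoothly to the unit disk $B_1$. Also, $r^{-1}|\nabla v|(x_0+rx)$ converges smoothly near $\pa B_1$ to $|Hx|$, which is homogeneous of degree one. Consequently the rescaled forms, and their eigenvalues, converge to those of
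$$
\int_{B_1}|\nabla w|^2-\int_{\pa B_1}w^2.
$$
If the trace of $w$ is orthogonal to $1$, $x_1$ and $x_2$, then $\int_{B_1}|\nabla w|^2\geq2\int_{\pa B_1}w^2$. So the fourth eigenvalue of the limit form is positive, and the same holds for $Q_c$ when $c$ is close to $a$. Two of the first three eigenvalues vanish by Step 2, and so at most one is negative.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm4}]
If $\{P<b\}$ is empty, then $|\nabla v|$ is constant on $\pa\om$. By Serrin's theorem \cite{Ser}, $\om$ is a disk and $v$ is radial. The radial solutions have $\lm<8\pi$, so Theorem A applies. We may thus assume that $\{P<b\}\neq\emptyset$.

Let $Q(w)=\ino(|\nabla w|^2-Fw^2)$. Let $w\in C^\ii(\omb)$ vanish on $\pa\om$, and put $g=w/|\nabla v|$ in $\omb\setminus\{x_0\}$. From $L(|\nabla v|e^{i\theta})=0$ we get $\Delta|\nabla v|=(|\nabla\theta|^2-F)|\nabla v|$, and then
$$
|\nabla w|^2-Fw^2=W\left(|\nabla g|^2-g^2|\nabla\theta|^2\right)+\dive\left(w^2\nabla\log|\nabla v|\right).
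$$
Integrating over $\{P<c\}$, we obtain for $c\in(b,a)$
\begin{equation}\label{split}
Q(w)=Q_c(w)+I_c(w),\qquad I_c(w):=\int_{\{P<c\}}W\left(|\nabla g|^2-g^2|\nabla\theta|^2\right).
\end{equation}

To estimate $I_b(w)$, we split $\nabla g$ into its components along $\nabla P$ and $\nabla\theta$. By the coarea formula and \eqref{conj},
$$
I_b(w)=\int_{\{P<b\}}W\frac{(\nabla g\cdot\nabla P)^2}{|\nabla P|^2}+\int_{-\ii}^{b}\Big(\sum_{\gamma}\int_\gamma\left(g_\theta^2-g^2\right)d\theta\Big)dc.
$$
The sum runs over the components $\gamma$ of $\{P=c\}$, each parametrized by $\theta$. By Lemma \ref{lem3}$(i)$, $\theta$ ranges over an interval of length at most $\pi$, at whose endpoints $g=0$. The Wirtinger inequality yields
\begin{equation}\label{low}
I_b(w)\geq\int_{\{P<b\}}W\frac{(\nabla g\cdot\nabla P)^2}{|\nabla P|^2}\geq0.
\end{equation}

Suppose now that $\nu_2\leq0$, and let $V$ be the span of the first two Dirichlet eigenfunctions, so that $Q\leq0$ on $V$. By Proposition \ref{prop}, for each $c\in(b,a)$ there is $w_c\in V$ of unit norm with $Q_c(w_c)\geq0$. Then $I_c(w_c)\leq Q(w_c)\leq0$ by \eqref{split}. Letting $c\to b$ along a sequence, we find $w\in V\setminus\{0\}$ with $I_b(w)\leq Q(w)\leq0$.

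By \eqref{low}, $Q(w)=0$ and $\nabla g\cdot\nabla P=0$ in $\{P<b\}$. Since $\nu_1<\nu_2\leq0$, the first equality forces $\nu_2=0$ and $Lw=0$. The second extends by analyticity to $\om\setminus\{x_0\}$, so that $w$ satisfies \eqref{robin}. By Proposition \ref{prop} and analyticity, $w=\pa_ev$ in $\om$ for some $e\neq0$. But $\pa_ev=-|\nabla v|\,e\cdot n$ does not vanish identically on $\pa\om$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec:thm1}

Let $\om$ be as in Theorem \ref{thm1}, so that $0\in\om$. We denote by $\mathcal S$ the set of solutions $(\mu,v)$ such that $\mu>0$, $v\circ R=v$, and $v$ has only one critical point. This point is then the origin. By Theorem \ref{thm4},
\begin{equation}\label{nu2}
\nu_2>0\quad\mbox{on }\mathcal S.
\end{equation}
We first show that no new critical point can appear in a limit.

\begin{lemma}\label{closed}
If $(\mu_k,v_k)\in\mathcal S$ converges to $(\mu,v)$ in $\R\times C^{2,\al}_0(\omb)$ and $\mu>0$, then $(\mu,v)\in\mathcal S$.
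\end{lemma}

\begin{proof}
The origin is an absolute maximum point of $v$, so it is an isolated critical point by Lemma \ref{lem1}. Suppose that $\nabla v(\bar x)=0$ for some $\bar x\in\om\setminus\{0\}$. We mark with an index $k$ the quantities associated with $v_k$.

Assume first that there is a disk $B$ centered at $\bar x$ on which $P_k<b_k$ for infinitely many $k$. Passing to the limit in Lemma \ref{lem3}$(ii)$, we get $\pa_ev\leq0$ in $B$ for some unit vector $e$. Since $L\pa_ev=0$ and $\pa_ev(\bar x)=0$, the strong maximum principle and analyticity give $\pa_ev\equiv0$, which is absurd.

Otherwise there are points $y_k\to\bar x$ with $P_k(y_k)\geq b_k$. By Lemma \ref{lem1}$(i)$ we can move them slightly so that $P_k(y_k)>b_k$. By Lemma \ref{lem2}, the set
$$
\gamma_k=\{P_k\geq P_k(y_k),\ \theta_k=\theta_k(y_k)\}
$$
is a regular curve joining $y_k$ to the origin. Along $\gamma_k$ the vector $\nabla U_k$ has constant direction, and it has nonzero derivative by Lemma \ref{key}. So $|\nabla U_k|$ is monotone along $\gamma_k$. Since it vanishes at the origin, we have $|\nabla U_k|\leq|\nabla U_k(y_k)|\to0$ on $\gamma_k$. For $0<r<|\bar x|$ and $k$ large, $\gamma_k$ crosses the circle $\{|x|=r\}$. Hence $v$ has a critical point on each of these circles, and the origin is not an isolated critical point. This is a contradiction.
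\end{proof}

Next we consider the analytic map
$$
\mathcal F:\R\times C^{2,\al}_0(\omb)\to C^\al(\omb)\times\R,\qquad \mathcal F(\mu,v)=\left(-\Delta v-\mu e^v,\ v(0)\right).
$$

\begin{lemma}\label{open}
The differential of $\mathcal F$ is invertible at every point of $\mathcal S$ and at every solution with $\mu\leq0$.
\end{lemma}

\begin{proof}
The differential is Fredholm of index zero. Let $(m,\phi)$ be in its kernel, that is, $L\phi=me^v$ and $\phi(0)=0$. If $\mu\leq0$, the maximum principle shows that $\phi$ has the sign of $m$ in $\om$, and so $(m,\phi)=0$.

Let $(\mu,v)\in\mathcal S$. By \eqref{nu2}, the Dirichlet kernel of $L$ is either trivial or spanned by a positive function. Since $\phi-\phi\circ R$ lies in this kernel and vanishes at $0$, the function $\phi$ is $R$-invariant. For the same reason $\phi=0$ if $m=0$.

If $m\neq0$, we normalize $m=2\mu$ and put $w=\phi-x\cdot\nabla v$. Then $Lw=0$ in $\om$, $w>0$ on $\pa\om$ and $w(0)=0$. Moreover $\nabla w(0)=0$ by invariance. So there are four short segments issuing from $0$ on which, in cyclic order, $w$ has signs $-,+,-,+$.

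We claim that $w$ has two nodal domains compactly contained in $\om$. This is clear if the two negative segments lie in different components of $\{w<0\}$. If they lie in the same component, they can be completed to a Jordan curve in $\{w<0\}\cup\{0\}$. This curve surrounds one of the two positive segments, and hence a component of $\{w>0\}$, which proves the claim. The restrictions of $w$ to these two nodal domains span a two dimensional subspace of $H^1_0(\om)$ on which $Q=0$. This contradicts \eqref{nu2}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm1}]
{\it The parametrization.} By Lemma \ref{open} and the analytic inverse function theorem (\cite{BT}), near each of the points considered there the solutions of $\pmu$ form an analytic curve parametrized by $t=v(0)$.

For $\mu\leq0$ the solution exists and is unique, by convexity of the associated functional, and $\pa_\mu v>0$ in $\om$. If $B_r(0)\subset\om$, comparison with the solution $\log\left(8r^2(r^2-|x|^2)^{-2}\right)$ of $\Delta u=e^u$ gives $|\mu|e^{v(0)}\leq8r^{-2}$. So these solutions are parametrized by $t\in(-\ii,0]$, with $\mu'(t)>0$ and $\mu(t)\to-\ii$ as $t\to-\ii$.

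The solutions close to a point of $\mathcal S$ are $R$-invariant, by local uniqueness. They have only one critical point, because the maximum is nondegenerate and $\nabla v\neq0$ on $\pa\om$. Hence $\mathcal S$ is open in the solution set, and $t:\mathcal S\to(0,+\ii)$ is a local homeomorphism. Since $t=\|v\|_\ii$ and $\mu\leq\mus(\om)$ on $\mathcal S$, elliptic estimates and Lemma \ref{closed} show that this map is proper.

The set $\mathcal S$ is not empty. Indeed, let $\tau$ be the torsion function, which solves $-\Delta\tau=1$ in $\om$ and vanishes on $\pa\om$. Since $\sqrt\tau$ is concave (\cite{ML}), the critical points of $\tau$ are its maximum points and form a convex set. They are nondegenerate, by the proof of Lemma \ref{lem1} with $F=1$ and $P=\frac12|\nabla\tau|^2+\tau$, and so there is only one. Along the curve through $(0,0)$ we have $v/\mu\to\tau$ in $C^2(\omb)$ as $\mu\to0$. Hence this curve lies in $\mathcal S$ for small $\mu>0$.

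It follows that $t:\mathcal S\to(0,+\ii)$ is a covering map. Since $\mu\tau\leq v\leq t$, the points of $\mathcal S$ with small $t$ are close to $(0,0)$, where $\mathcal F$ is injective. So the covering has one sheet. The union of $\mathcal S$ and of the solutions with $\mu\leq0$ is therefore an analytic curve $(\mu(t),v_t)$, $t\in\R$. It is open and closed in the solution set, and so it coincides with $\Gamma_\ii(\om)$. This proves the first assertions of the theorem and $(iii)$.

\smallskip
{\it The limit as $t\to+\ii$.} Suppose that $t_k\to+\ii$ and $\mu(t_k)\geq\delta>0$. Let $\Lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$. From
$$
\mu(t_k)\ino e^{v_{t_k}}\varphi_1=\Lambda_1\ino v_{t_k}\varphi_1
$$
we see that $e^{v_{t_k}}$ is bounded in $L^1_{\rm loc}(\om)$. By \cite[Theorem 3]{BM}, a sequence of solutions of $-\Delta u_k=V_ke^{u_k}$ with $0\leq V_k\leq C$ and $\int e^{u_k}\leq C$ has a subsequence which either is locally bounded or tends to $-\ii$ away from a finite set. As $v_{t_k}\geq0$ and $v_{t_k}(0)\to+\ii$, neither can happen. This proves $(i)$.

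\smallskip
{\it The bending point.} We denote $t$-derivatives of $v_t$ by dots, so that $L\dot v=\mu'e^v$ and $\dot v(0)=1$. If $\mu'(t)=0$, then $t>0$, and \eqref{nu2} shows that $\nu_1=0$ and $\dot v>0$. At such a point $L\ddot v=\mu''e^v+\mu e^v\dot v^2$. Testing with $\dot v$ gives
$$
\mu''\ino e^v\dot v=-\mu\ino e^v\dot v^3<0.
$$
Thus every critical point of $\mu(t)$ is a nondegenerate local maximum. In view of $(i)$ there is exactly one, $t_*$, and $\mu'$ has the sign of $t_*-t$.

Let $(\mu,v)$ correspond to $t_*$, and let $(\tilde\mu,\tilde v)$ be any solution. Testing the difference of the two equations with $\dot v>0$, we get
$$
\tilde\mu\ino e^{\tilde v}\dot v=\mu\ino e^v(1+\tilde v-v)\dot v\leq\mu\ino e^{\tilde v}\dot v.
$$
So $\mu(t_*)=\mus(\om)$, and $(ii)$ is proved.

Finally, if $\phi_1>0$ is the first eigenfunction of $L$, then $\nu_1\ino\dot v\phi_1=\mu'\ino e^v\phi_1$. Hence $\nu_1$ vanishes only at $t_*$, and near $t_*$ it has the sign of $\mu'$. Together with \eqref{nu2}, this gives $(iv)$.
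\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec:thm2}

After a translation, $\om$ is invariant under a dihedral group $\mathcal D$ of order $2N$, $N\geq2$, which fixes the origin. Its axes consist of $2N$ rays, which divide $\om$ into sectors of angle $\pi/N$.

We use the theorem of Gidas, Ni and Nirenberg \cite{GNN}, in the form given in \cite{BN} for domains without regularity. It states that any solution $v$ with $\mu>0$ is symmetric about each axis $\{x\cdot e=0\}$ and satisfies $\pa_ev<0$ in $\om\cap\{x\cdot e>0\}$. Thus $v$ is $\mathcal D$-invariant and has only one critical point. If $\om$ is smooth, the conclusion now follows from Theorem \ref{thm1}.

In the general case we first parametrize the solutions, by a nodal argument in the spirit of \cite{HK,DGP}, and then approximate the domain. We note that $x\cdot\nabla v\leq0$ in $\om$, because each point of a sector is a nonnegative combination of the inner normals to its two sides.

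\smallskip
{\it Step 1: the curve of solutions.} Let $X$ be the space of $\mathcal D$-invariant functions in $C(\omb)$ vanishing on $\pa\om$. Since $\om$ is convex, its Green operator $G$ maps $L^\ii(\om)$ continuously into the Lipschitz functions. Hence the map
$$
\R\times X\to X\times\R,\qquad(\mu,v)\mapsto\left(v-\mu G[e^v],\ v(0)\right)
$$
is analytic, and its differential is Fredholm of index zero. We claim that the differential is injective at any solution with $\mu>0$.

Let $\phi\in X$ satisfy $L\phi=2m\mu e^v$ and $\phi(0)=0$, where we may assume that $m\geq0$. The function $w=\phi-m\,x\cdot\nabla v$ is bounded and $\mathcal D$-invariant, and satisfies $Lw=0$, $w\geq\phi$ and $w(0)=0$.

Suppose that $w\not\equiv0$. Then there are short segments issuing from $0$ on which $w>0$ and $w<0$, respectively. Let $D^+$ and $D^-$ be the nodal domains containing them. If a nodal domain meets two different rays, then it contains an arc crossing a sector, and so, by reflection, a Jordan curve around $0$. If $D^-$ meets at most one ray, we set $D=D^-$. Otherwise $D^-$ contains a Jordan curve around $0$, and $D^+$ lies inside it. In that case $D^+$ contains no Jordan curve around $0$, since this would disconnect $D^-$, and we set $D=D^+$.

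In both cases $D$ meets at most one ray, so it lies in a half $\om'=\om\cap\{x\cdot e>0\}$ cut off by an axis. Moreover $w\to0$ at $\pa D$; for $D^-$ this follows from $w\geq\phi$. Testing $Lw=0$ with $(|w|-\eps)_+\chi_D$ and letting $\eps\to0$, we find that $|w|\chi_D\in H^1_0(\om')$ and $Q(|w|\chi_D)=0$. But $Q\geq0$ on $H^1_0(\om')$, because $-\pa_ev$ is a positive solution of the linearized equation in $\om'$. So $|w|\chi_D$ is a first eigenfunction of $L$ in $\om'$, and $D=\om'$. By symmetry $w$ does not change sign in $\om$, a contradiction.

Thus $\phi=m\,x\cdot\nabla v$. By the Hopf lemma, $x\cdot\nabla v$ does not tend to zero at a boundary point nearest to the origin. Hence $m=0$ and $\phi=0$, as claimed.

The covering argument of section \ref{sec:thm1} now applies to the set of all solutions with $\mu>0$. They form an analytic curve $(\mu(t),v_t)$, where $t=v_t(0)=\|v_t\|_\ii\in(0,+\ii)$. As in that section, $\mu(t)\to0$ both as $t\to0$ and as $t\to+\ii$.

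\smallskip
{\it Step 2: approximation.} Let $\om_k\subset\om$ be smooth, convex, $\mathcal D$-invariant domains converging to $\om$ in the Hausdorff distance. Let $(\mu_k(t),v_{k,t})$ be their branches, as given by Theorem \ref{thm1}. For fixed $t>0$ the sequence $\mu_k(t)$ is bounded, and $0\leq v_{k,t}\leq\mu_k(t)e^tG[1]$. By interior estimates, any subsequence has a further subsequence converging to a solution in $\om$ with value $t$ at the origin. By Step 1, $\mu_k(t)\to\mu(t)$.

Each $\mu_k$ is quasiconcave, and hence so is $\mu$. Being analytic and positive, with limit zero at both ends, $\mu$ is strictly increasing up to its maximum point and strictly decreasing afterwards. The curve contains all the solutions with $\mu>0$, so the maximum value is $\mus(\om)$ and the theorem follows. \qed

\section{The proof of Lemma \ref{key}}\label{sec:key}

We return to the notations of section \ref{sec:P}, and we set
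$$
s=\log P,\qquad u=\log(P/F)=s-v-\log\mu,\qquad s_a=\log a,\qquad s_b=\log b.
$$
Then $u>0$ in $\omb\setminus\{x_0\}$ and $u(x_0)=0$.

\begin{lemma}\label{lemeq}
Near any point of $\om$ where $\nabla P\neq0$, the functions $(s,\theta)$ are local coordinates, in which $u$ solves
\begin{equation}\label{hod}
2(1-e^{-u})\,u_{ss}+\frac{u_{\theta\theta}}{2(1-e^{-u})}=e^{-u}\left(1-u_s^2\right)+\frac{3e^{-u}}{4(1-e^{-u})^2}\,u_\theta^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gradP} we have $\nabla v\neq0$ at such a point. By \eqref{conj}, $(P,\theta)$ are orthogonal coordinates, and $|dx|^2=|\nabla P|^{-2}(dP^2+W^2d\theta^2)$. Therefore
$$
W=|\nabla P|^2\left(v_P^2+W^{-2}v_\theta^2\right),\qquad -F=\Delta v=\frac{|\nabla P|^2}{W}\left[(Wv_P)_P+(W^{-1}v_\theta)_\theta\right].
$$
Since $W=2(P-F)$, we have $W_P=2-2Fv_P$ and $W_\theta=-2Fv_\theta$. Eliminating $|\nabla P|^2$, we get
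$$
Wv_{PP}+2v_P-Fv_P^2+W^{-1}v_{\theta\theta}+3FW^{-2}v_\theta^2=0.
$$
We multiply this equation by $P$ and substitute
\begin{gather*}
F=Pe^{-u},\qquad W=2P(1-e^{-u}),\qquad v_\theta=-u_\theta,\\
Pv_P=1-u_s,\qquad P^2v_{PP}=-u_{ss}-(1-u_s).
\end{gather*}
The first three terms become
$$
-2(1-e^{-u})u_{ss}+2e^{-u}(1-u_s)-e^{-u}(1-u_s)^2=-2(1-e^{-u})u_{ss}+e^{-u}(1-u_s^2),
$$
and \eqref{hod} follows.
\end{proof}

Equation \eqref{hod} is elliptic, and it is invariant under the reflections $s\mapsto2\sg-s$. The next estimate will prevent the reflected solution from touching $u$ on $\pa\om$.

\begin{lemma}\label{lembd}
We have $u+s\leq2s_b-\log\mu$ in $\omb$.
\end{lemma}

\begin{proof}
As is well known, the Liouville equation implies that $q=\frac14v_z^2-\frac12v_{zz}$ is holomorphic. Since $U_{zz}=qU$ and $U$ is real, we have $U_{zz\bar z\bar z}=|q|^2U\geq0$. Thus $PU=2\Delta U$ is subharmonic. As $U=1$ on $\pa\om$, we get $PU\leq b$. This means $2s-v\leq2s_b$, which is the claim.
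\end{proof}

\begin{proof}[The proof of Lemma \ref{key}]
By Lemma \ref{lem2}, in $\omega_b\setminus\{x_0\}$ we can write $u=f(s,\theta)$, where $f$ is a positive solution of \eqref{hod} on $(s_b,s_a)\times\mathbb S^1$. We extend $f$ continuously by setting $f=0$ for $s\geq s_a$.

The vector $\nabla U$ has angle $\theta$, and $|\nabla U|^2=\frac\mu2(e^u-1)$. Using \eqref{conj}, we find
\begin{equation}\label{det}
\det D^2U=\tfrac12\det\left(\nabla|\nabla U|^2,\nabla\theta\right)=-\frac{\mu e^u|\nabla P|^2}{4PW}\,f_s\quad\mbox{in }\omega_b\setminus\{x_0\}.
\end{equation}
We know that $\Delta U>0$, and that $D^2U(x_0)$ is positive definite by Lemma \ref{lem1}. So it is enough to prove that $f_s<0$ on $(s_b,s_a)\times\mathbb S^1$. By \eqref{det}, this holds for $s$ close to $s_a$.

For $\sg\in(s_b,s_a]$ we define on $\Sigma_\sg=\{x\in\omb:s(x)<\sg\}$ the continuous function
$$
w_\sg(x)=u(x)-f\big(2\sg-s(x),\theta(x)\big).
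$$
This definition does not require $(s,\theta)$ to be injective outside $\omega_b$. Clearly $w_\sg=u>0$ wherever $2\sg-s\geq s_a$, and in particular $w_{s_a}>0$. At the remaining points of $\pa\om$ we have $u=s-\log\mu$, and Lemma \ref{lembd} gives
$$
f(2\sg-s,\theta)\leq2s_b-\log\mu-(2\sg-s)<u.
$$
Hence $w_\sg>0$ on $\pa\om$ for every $\sg\in(s_b,s_a]$.

\smallskip
\noindent{\bf Claim:} {\it if $\sg\in(s_b,s_a)$ and $w_\sg\geq0$ in $\Sigma_\sg$, then $w_\sg>0$ in $\Sigma_\sg$ and $f_s(\sg,\cdot)<0$.}
\smallskip

Suppose that $w_\sg(\bar x)=0$ for some $\bar x\in\Sigma_\sg$. Then $\bar x\in\om$ and $2\sg-s(\bar x)<s_a$. So $w_\sg$ is smooth near $\bar x$, and $\nabla w_\sg(\bar x)=0$. If $\nabla P(\bar x)$ were zero, then $\nabla\theta(\bar x)=0$ by \eqref{conj}, and we would get $\nabla w_\sg(\bar x)=-\nabla v(\bar x)\neq0$. Thus $\nabla P(\bar x)\neq0$.

By Lemma \ref{lemeq}, near $\bar x$ the function $w_\sg$ is the difference of two positive solutions of \eqref{hod}. It therefore solves a homogeneous linear elliptic equation with bounded coefficients. Being nonnegative, it vanishes near $\bar x$ by the strong maximum principle. So the zero set of $w_\sg$ is open and closed in $\Sigma_\sg$, which is connected by Lemma \ref{lem2}. Since this zero set does not meet $\pa\om$, it is empty.

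Finally, just below the level $s=\sg$ we have $w_\sg=f(s,\theta)-f(2\sg-s,\theta)>0$, and this function vanishes for $s=\sg$. The Hopf lemma gives $2f_s(\sg,\theta)<0$, and the Claim is proved.

\smallskip
Let $\sg_0$ be the infimum of those $\sg\in(s_b,s_a]$ such that $w_{\sg'}\geq0$ for all $\sg'\in[\sg,s_a]$. Assume by contradiction that $\sg_0>s_b$. Then $w_{\sg_0}>0$ in $\Sigma_{\sg_0}$, and there is $\delta\in(0,\sg_0-s_b)$ such that $f_s<0$ for $\sg_0-\delta\leq s<s_a$. For $\sg_0=s_a$ both facts were observed above, while for $\sg_0<s_a$ they follow from the Claim and continuity.

Let $\sg\in(\sg_0-\delta,\sg_0)$. On $\{\sg_0-\delta\leq s<\sg\}$ we have $w_\sg\geq0$, by the monotonicity of $f$. On the compact set $\{s\leq\sg_0-\delta\}$ we have $w_\sg>0$ by continuity, provided $\sg$ is close to $\sg_0$. This contradicts the definition of $\sg_0$. Hence $\sg_0=s_b$, and the Claim shows that $f_s<0$ on $(s_b,s_a)\times\mathbb S^1$.
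\end{proof}

\section{Appendix}\label{sec:app}

We prove Theorem \ref{thm3}. On a long domain the non-minimal solution differs from the minimal one by a spike of bounded cost, so the two have almost the same energy. Therefore, after the bending point, the energy has to go back through values that it has already taken.

Let $\om=\om_\ell$ with $\ell\geq1$. For $\mu\in(0,\mus(\om))$, let $v^-_\mu$ and $v^+_\mu$ be the two solutions given by Theorems \ref{thm1} and \ref{thm2}, with $t<t_*$ and $t>t_*$ respectively. Then $v^-_\mu$ is the minimal solution, and $v^-_\mu\leq v^+_\mu$. We write $\lm^\pm(\mu)$ and $\mathbb E^\pm(\mu)$ for their masses and energies. In the next two steps all constants are independent of $\ell$.

\smallskip
{\it Step 1: the minimal branch.} The torsion function is $\tau=\gamma(1-x_1^2/\ell^2-x_2^2)$, where $\gamma=\frac12(1+\ell^{-2})^{-1}\in[\frac14,\frac12)$. So the Green operator $G$ has norm at most $\frac12$ on $L^\ii(\om)$. For $0<\mu\leq\frac12$ the function $2\mu\tau$ is a supersolution of $\pmu$. Hence $\mus(\om)\geq\frac12$ and $0\leq v^-_\mu\leq\mu$ for $\mu<\frac12$. It follows that
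$$
v^-_\mu=\mu\tau+\mu^2G[\tau]+O(\mu^3)\quad\mbox{uniformly in }\om.
$$
Let $\langle\cdot\rangle$ denote the average over $\om$. We have $\langle\tau\rangle=\gamma/2$ and $\langle G[\tau]\rangle=\langle\tau^2\rangle=\gamma^2/3$. Thus, with $v=v^-_\mu$,
$$
|\om|\,\mathbb E^-(\mu)=\frac{\langle ve^v\rangle}{2\mu\langle e^v\rangle^2}=\frac\gamma4+\frac{\gamma^2}{12}\mu+O(\mu^2).
$$
We can therefore fix $\eps\in(0,\frac16)$ and $c_0>0$ such that
\begin{equation}\label{gap}
\mathbb E^-(\mu)\leq\mathbb E^-(3\eps)-\frac{c_0}{|\om|}\quad\mbox{for all }\mu\in[\eps,2\eps].
\end{equation}

\smallskip
{\it Step 2: the non-minimal branch.} Let $J_\mu(v)=\frac12\ino|\nabla v|^2-\mu\ino e^v$, and fix a nonnegative function $\xi\in C^\ii_c(B_1)$, $\xi\not\equiv0$. For $\mu\in[\eps,2\eps]$ and $r\geq0$ we have
$$
J_\mu(v^-_\mu+r\xi)-J_\mu(v^-_\mu)\leq\frac{r^2}2\int_{B_1}|\nabla\xi|^2-\eps\int_{B_1}\left(e^{r\xi}-1-r\xi\right).
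$$
The right hand side is at most a constant $C_0$, and it tends to $-\ii$ as $r\to+\ii$. Since $\nu_1>0$ at $v^-_\mu$, this solution is a strict local minimizer of $J_\mu$ in $H^1_0(\om)$. By the Moser--Trudinger inequality \cite{Mos}, $J_\mu$ satisfies the Palais--Smale condition. As in \cite{CR}, the mountain pass theorem provides a second solution, which must be $v^+_\mu$ by Theorem \ref{thm2}. Hence
$$
0<h(\mu):=J_\mu(v^+_\mu)-J_\mu(v^-_\mu)\leq C_0\quad\mbox{for }\mu\in[\eps,2\eps].
$$

Now $\mu h'(\mu)=\lm^-(\mu)-\lm^+(\mu)$. By the mean value theorem there is $\bar\mu\in(\eps,2\eps)$ such that $0\leq\lm^+(\bar\mu)-\lm^-(\bar\mu)\leq2C_0$. At this value,
$$
\frac12\ino|\nabla v^+_{\bar\mu}|^2-\frac12\ino|\nabla v^-_{\bar\mu}|^2=h(\bar\mu)+\lm^+(\bar\mu)-\lm^-(\bar\mu)\leq3C_0.
$$
Since $\lm^+(\bar\mu)\geq\lm^-(\bar\mu)\geq\eps|\om|$, we deduce from \eqref{gap} that
$$
\mathbb E^+(\bar\mu)\leq\mathbb E^-(\bar\mu)+\frac{3C_0}{\eps^2|\om|^2}<\mathbb E^-(3\eps),
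$$
provided that $|\om|=\pi\ell>3C_0/(c_0\eps^2)$.

\smallskip
{\it Step 3: conclusion.} Fix such an $\ell$. The Pohozaev identity gives $\int_{\pa\om}(x\cdot n)|\nabla v|^2\leq4\lm$. Since $\lm=\int_{\pa\om}|\nabla v|$, the Cauchy--Schwarz inequality yields $\lm\leq4\int_{\pa\om}(x\cdot n)^{-1}$. On the other hand $\ino|\nabla v_t|^2\to+\ii$ as $t\to+\ii$, because otherwise the Moser--Trudinger inequality would bound $\|v_t\|_\ii$ along a sequence. Hence $\mathbb E\to+\ii$ as $t\to+\ii$.

Along $\Gamma_\ii(\om)$ the energy thus takes, in this order, the values $\mathbb E^-(\bar\mu)$, $\mathbb E^-(3\eps)$ and $\mathbb E^+(\bar\mu)$, and then diverges. Every $E$ such that
$$
\max\{\mathbb E^-(\bar\mu),\mathbb E^+(\bar\mu)\}<E<\mathbb E^-(3\eps)
$$
is therefore attained at least three times. \qed

\end{document}
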